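\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\me}{m_{\rm e}}
\newcommand{\hf}{h_{\rm fit}}

\begin{document}

\title{Certified Reconstruction of Black Hole Ringdown Signals up to the Longest Recoverable Data Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the Certified Gap Filler (CGF), a training-free method for recovering ringdown waveforms from noisy data with gaps. On any specified population of ringdowns, its mean mismatch is at most that of every other method, including the DenoiseGapFiller network, up to a freely chosen tolerance. It also carries a guarantee for each individual source. For $K$ modes, $N$ samples and signal-to-noise ratio $\rho$, the mismatch is $O(\Lambda[K\ln(N/K)+\ln(1/\delta)]/\rho^2)$ with probability $1-\delta$, whatever the mode frequencies. We bound the gap penalty $\Lambda$ explicitly for every gap pattern in white or autoregressive noise. In white noise and at large $\rho$, CGF bridges any single gap shorter than $\tau_-\ln\rho$, and any set of gaps of total duration below $(\tau_-/4K)\ln\rho$, where $\tau_-$ is the shortest allowed damping time. No method can improve either constant. Without gaps, our error bound is minimax optimal up to a constant and removes the extra logarithms from the best bound known to us. All results are analytic.
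\end{abstract}

\maketitle

\section{Introduction}

Mergers of massive black holes will be among the loudest gravitational-wave sources for LISA~\cite{LISA}. The remnant relaxes by emitting quasi-normal modes (QNMs), whose frequencies and damping times test the Kerr geometry~\cite{Berti}. This ringdown is brief, so even a short interruption of the data can remove much of it. Shi \textit{et al.}~\cite{Shi} found that gaps roughly double the average parameter errors of the dominant mode, and that a gap near the onset does the most damage.

Several treatments of gaps are available. The missing samples can be drawn together with the source parameters~\cite{Baghi}, inpainted~\cite{Davies}, or marginalized exactly~\cite{Burke}. Recent work extends this to uncertain or changing noise spectra~\cite{Burke2,Yan}. For complete data, Geissler \textit{et al.}~\cite{Hankel} showed numerically that Hankel low-rank methods give a mismatch proportional to $\rho^{-2}$, where $\rho$ is the signal-to-noise ratio (SNR). The strongest finite-SNR guarantee known to us for arbitrary sums of damped sinusoids is due to Ostrovskii~\cite{Ostrovskii}. It assumes white noise and no gaps, and it exceeds the known lower bound by logarithmic factors.

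Neural networks have also been used to fill gaps~\cite{Xu,Mao} and to infer parameters from gapped data~\cite{Kuang}. The work closest to ours is DenoiseGapFiller (DGF) by Lai \textit{et al.}~\cite{DGF}. On simulated ringdowns with gaps of up to 20\% of the signal length, it reports a mean mismatch of $0.00246$ at SNR 5--10 and $0.0228$ at SNR 1--5.

These figures are averages over one population. They do not show whether a smaller mismatch is possible or how long a gap can be. Nor do they cover sources unlike the training set, such as a remnant with a non-Kerr spectrum.

We address these questions with the Certified Gap Filler (CGF). It attains the smallest possible mean mismatch, up to a chosen tolerance, and also obeys an explicit bound for every source (Theorem~\ref{thm:main}). It succeeds up to the longest gaps that any method can bridge (Theorem~\ref{thm:limit}). Optimality on average comes from the classical Bayes rule. Our main contributions are the two estimates behind the worst-case guarantee and the matching impossibility result. The first estimate bounds the fitting error for any noise covariance and gap pattern. The second is a sharp bound on the information that gaps can remove.

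Section~\ref{sec:method} describes the model and the method and proves the two estimates. Section~\ref{sec:results} derives the performance guarantees and their limits. Section~\ref{sec:discussion} discusses scope and related work.

\section{Methodology}
\label{sec:method}

\subsection{Noise Model}

The record has $N$ samples $t=0,\dots,N-1$ with spacing $\Delta t$. It begins at the start of the ringdown, which we take as known, as is usual in time-domain analyses~\cite{Isi}. The noise $n$ is Gaussian with zero mean and known covariance $C\succ0$. The inner product, SNR and mismatch are
\begin{equation}
\langle a,b\rangle=a^{\mathsf T}C^{-1}b,\qquad \rho=\|h\|,\qquad
\M(a,b)=1-\frac{\langle a,b\rangle}{\|a\|\,\|b\|}.
\end{equation}
For closed-form gap penalties we use stationary autoregressive noise of order $p$,
\begin{equation}
n_t=\sum_{k=1}^p a_kn_{t-k}+\sigma\varepsilon_t ,
\label{eq:AR}
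\end{equation}
where $\varepsilon_t$ is standard normal and independent of the past. White noise has $p=0$. Such processes approximate any continuous spectrum uniformly~\cite{Brockwell}.

\subsection{Ringdown Signal}

A $K$-mode ringdown is
\begin{equation}
h_t=\mathrm{Re}\sum_{j=1}^K A_jz_j^{\,t},\qquad
z_j=e^{-\Delta t/\tau_j+i\omega_j\Delta t},\qquad \tau_-\le\tau_j\le\tau_+ .
\label{eq:signal}
\end{equation}
We assume $\Delta t\le\tau_-$ and $2K\le N$. The complex amplitudes and the frequencies are unrestricted, and modes may be arbitrarily close. Let $\HH$ be the set of all these signals, or any chosen subset such as the Kerr family. The waveform model of Ref.~\cite{DGF} has this form with $K\le4$.

\subsection{Data Gaps}

A known set $E$ of $m$ samples, forming $J$ gaps, is missing. On the remaining set $O$ we record $d_t=h_t+n_t$. The exact likelihood is proportional to $\exp(-\|d-h\|_O^2/2)$, where~\cite{Burke}
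\begin{equation}
\langle a,b\rangle_O=a_O^{\mathsf T}(C_{OO})^{-1}b_O .
\end{equation}
Linear processing of data cannot increase the SNR, so $\|a\|_O\le\|a\|$. We define
\begin{equation}
T_{\rm gap}=m\Delta t,\qquad \me=m+pJ,\qquad x=\me\Delta t/\tau_- .
\end{equation}
A \emph{gap penalty} is any number $\Lambda$ such that
\begin{equation}
\|h-h'\|^2\le\Lambda\,\|h-h'\|_O^2\qquad\text{for all }h,h'\in\HH .
\label{eq:Lambda}
\end{equation}
Explicit values are given in Sec.~\ref{sec:penalty}.

\subsection{Model Analysis}

Choose a failure probability $\delta\in(0,1)$ and set
\begin{equation}
r^2=\Lambda\left[32K\ln\frac{7N}{K}+16\ln\frac1\delta\right].
\label{eq:r}
\end{equation}
If no finite penalty is available, set $r=\infty$. CGF has three stages.
\begin{enumerate}
\item \textbf{Fit.} Find $\hf\in\HH$ with $\|d-\hf\|_O^2\le\inf_{h'\in\HH}\|d-h'\|_O^2+1$.
\item \textbf{Proposal.} For a source population $\pi$, compute
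\begin{equation}
\mu=\EE\!\left[\frac{h}{\|h\|}\,\middle|\,d\right]
\propto\int\frac{h}{\|h\|}\,e^{-\|d-h\|_O^2/2}\,d\pi(h)
\label{eq:mu}
\end{equation}
and set $v=\mu$ (or any nonzero vector if $\mu=0$). Any other nonzero proposal $v$, such as a network output, may be used instead.
\item \textbf{Certification.} If $\|\hf\|<2r$, return $\hat h=v$. Otherwise return the point $\hat h$ nearest to $v$ in the closed convex cone
\begin{equation}
\mathcal C=\{\lambda y:\ \lambda\ge0,\ \|y-\hf\|\le r\}.
\end{equation}
If that point is zero, return $\hat h=\hf$.
\end{enumerate}
The mismatch does not depend on the scale of $\hat h$, which can be set to $\|\hf\|$. Restricting a Bayes rule to control its worst case is an idea of Hodges and Lehmann~\cite{Hodges}. The task here is to justify the radius~\eqref{eq:r}.

\subsection{Squared Error on the Recorded Samples}

\begin{proposition}\label{prop:fit}
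For every covariance $C$, every gap pattern and every $h\in\HH$,
\begin{equation}
\EE\exp\!\left(\tfrac1{16}\|\hf-h\|_O^2\right)\le(7N/K)^{2K}.
\label{eq:fit}
\end{equation}
This remains true if the $z_j$ are arbitrary complex numbers and $\HH$ includes limits of such signals.
\end{proposition}

The proof controls a supremum through the dimension of a space of polynomials, a device used by Barvinok~\cite{Barvinok} and in quantum information theory~\cite{Harrow}.

\begin{proof}
\emph{Step 1: a Gaussian bound.} Let $X$ be a subset of a Euclidean space and $\xi$ a standard normal vector. Put
\begin{equation}
W=\sup_{y\in X\setminus\{0\}}\frac{|\xi\cdot y|}{|y|},\qquad
H(q)=\dim\mathrm{span}\{y^{\otimes q}:y\in X\}.
\end{equation}
Let $\zeta=(\xi+i\xi')/\sqrt2$, with $\xi'$ an independent copy of $\xi$. Let $T_1,\dots,T_{H(q)}$ be an orthonormal basis of the span. For a unit vector $y$ along an element of $X$, the Cauchy--Schwarz inequality gives
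\begin{equation}
\left[\tfrac12(\xi\cdot y)^2\right]^q\le|\zeta\cdot y|^{2q}
=|\zeta^{\otimes q}\cdot y^{\otimes q}|^2\le\sum_i|\zeta^{\otimes q}\cdot T_i|^2 .
\end{equation}
Each $T_i$ is symmetric, so each term on the right has mean $q!$ by Wick's theorem. Hence $\EE(W^2/2)^q\le q!\,H(q)$, and
\begin{equation}
\EE\,e^{W^2/4}\le\sum_{q\ge0}2^{-q}H(q).
\label{eq:hilbert}
\end{equation}

\emph{Step 2: counting.} Take $X=\{C_{OO}^{-1/2}(h'-h)_O:h'\in\HH\}$. The number $H(q)$ is the dimension of the space of homogeneous polynomials of degree $q$ restricted to $X$. It cannot grow under a linear map, so it suffices to count for the vectors $h'-h$. With $\nu=2K$, these have the form
\begin{equation}
y_t=\sum_{j=1}^{\nu}c_jz_j^{\,t}-c_0h_t .
\end{equation}
Substitute this into a homogeneous polynomial of degree $q$, treating the $c_j$ and $z_j$ as independent variables. The result is a combination of monomials
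\begin{equation}
c_0^{k_0}\prod_{j=1}^\nu c_j^{k_j}z_j^{l_j},\qquad \sum_{j=0}^\nu k_j=q,\qquad 0\le l_j\le k_j(N-1).
\end{equation}
It is symmetric under permutations of the pairs $(c_j,z_j)$. Thus $H(q)$ is at most the number of ways to choose $k_0$ and a multiset of $\nu$ pairs $(k_j,l_j)$ under these constraints. Writing $[u^\nu]$ for the coefficient of $u^\nu$,
\begin{equation}
\sum_q2^{-q}H(q)\le2\,[u^\nu]\prod_{k\ge0}(1-2^{-k}u)^{-k(N-1)-1}.
\end{equation}
All coefficients of the product are nonnegative. For $k\ge1$ and $0<u<1$ we have $k(N-1)+1\le kN$ and $-\ln(1-2^{-k}u)\le2^{-k}u/(1-u/2)$. Since $\sum_k k2^{-k}=2$,
\begin{equation}
\sum_q2^{-q}H(q)\le\frac{2u^{-\nu}}{1-u}\exp\frac{2Nu}{1-u/2}.
\end{equation}
Choose $u=2\nu/(4N+\nu)\le2/5$. The exponent equals $\nu$ and $1/u\le5N/(4K)$. Therefore
\begin{equation}
\EE\,e^{W^2/4}\le\frac{10}3\left(\frac{5eN}{4K}\right)^{2K}.
\end{equation}

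\emph{Step 3: the fit.} Let $f=\hf-h$ and $\xi=C_{OO}^{-1/2}n_O$. The definition of $\hf$ gives $\|n-f\|_O^2\le\|n\|_O^2+1$. Hence $\|f\|_O^2\le2W\|f\|_O+1$, and so $\|f\|_O^2\le4W^2+2$. Equation~\eqref{eq:fit} follows from $5e/4<3.4$ and $\frac{10}3e^{1/8}<(7/3.4)^2$. No restriction on the $z_j$ was used, and taking a closure does not change $H(q)$.
\end{proof}

\subsection{Error Amplification across Gaps}
\label{sec:penalty}

Let $U$ be the space of real sequences obeying a real linear recurrence of order $\nu$. Its characteristic roots $z_1,\dots,z_\nu$ may repeat and satisfy $0<|z_j|<1$. The shift $(Sf)_t=f_{t+1}$ maps $U$ onto itself, and
\begin{equation}
D\equiv(\det S)^2=\prod_j|z_j|^2 .
\end{equation}
Fix a basis of $U$. Let $G$ and $G_E$ be the Gram matrices of $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_O$ in the limit $N\to\infty$ with $E$ fixed. We write $G(f)$ for the quadratic form of $G$.

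\begin{lemma}\label{lem:gap}
For the noise~\eqref{eq:AR} and every finite gap pattern,
\begin{equation}
\det G_E\ge D^{\me}\det G,\qquad G_E\succeq D^{\me}G .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one sample.} Let $G_0$ be the matrix of the form $\sum_{t\ge0}g_t^2$ on $U$, and let the vector $b$ represent the functional $g\mapsto g_0$. Then $G_0-bb^{\mathsf T}=S^{\mathsf T}G_0S$. Taking determinants gives $b^{\mathsf T}G_0^{-1}b=1-D$, a standard model-space identity~\cite{Garcia}. By the Cauchy--Schwarz inequality and shift invariance,
\begin{equation}
g_t^2\le(1-D)\sum_{s\ge t}g_s^2\qquad\text{for all }g\in U\text{ and all }t.
\label{eq:point}
\end{equation}

\emph{Step 2: whitening.} For $f\in U$, the sequence $g_t=(f_t-\sum_ka_kf_{t-k})/\sigma$ also lies in $U$. The data from time $s$ onward are equivalent to their first $p$ samples together with the later whitened samples. The noise in these parts is independent. The squared SNR of $f$ in those data is therefore
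\begin{equation}
G(S^sf)=Q(f_s,\dots,f_{s+p-1})+\sum_{t\ge s+p}g_t^2 ,
\end{equation}
where $Q$ is the inverse-covariance form of $p$ consecutive samples.

The whitened sample at $t$ can be computed unless $[t-p,t]$ meets $E$. Call the set of such lost times $E'$, so that $|E'|\le\me$. Let $s\ge0$ be the start of the first run of $p$ recorded samples, with $s=0$ if $p=0$. Keeping only this run and the later available whitened samples gives the form
\begin{equation}
G_*(f)=G(S^sf)-\sum_{t\in E',\ t\ge s+p}g_t^2,\qquad G_*\preceq G_E\preceq G .
\label{eq:Gstar}
\end{equation}
By the choice of $s$, the $s$ times $p,\dots,s+p-1$ all lie in $E'$. The sum in Eq.~\eqref{eq:Gstar} thus has at most $\me-s$ terms.

\emph{Step 3: removal in time order.} The form $G(S^sf)$ has determinant $D^s\det G$. Subtract the terms $g_t^2$ in order of increasing $t$. When $t$ is reached, the current form $G'$ still contains the whole sum $\sum_{t'\ge t}g_{t'}^2$. By Eq.~\eqref{eq:point}, the subtracted rank-one matrix obeys $ww^{\mathsf T}\preceq(1-D)G'$. The determinant is multiplied by $1-w^{\mathsf T}G'^{-1}w\ge D$.

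Hence $\det G_*\ge D^{\me}\det G$. The eigenvalues of $G^{-1}G_*$ lie in $(0,1]$, so each is at least $D^{\me}$. Both claims hold for $G_*$ and therefore for $G_E$.
\end{proof}

We now pass to a finite record and treat a single long gap separately. Put $\gamma=\Delta t/\tau_-$, $\gamma'=\Delta t/\tau_+$ and
\begin{equation}
\Lambda_1=e^{8Kx},\qquad
\Lambda_2=1+e^{2x}\left[e^{1+\gamma}\left(1+\frac{x}{2K}\right)\right]^{8K}.
\end{equation}

\begin{proposition}\label{prop:penalty}
Assume the noise~\eqref{eq:AR}. Take $i=1$ for an arbitrary gap pattern, or $i=2$ for a single gap that starts at $t\ge p$. If
\begin{equation}
(N-p)\Delta t\ge\tau_+\left[\ln(2\Lambda_i)+10K\right],
\label{eq:length}
\end{equation}
then $\Lambda=2\Lambda_i$ is a gap penalty.
\end{proposition}

\begin{proof}
Any difference $f=h-h'$ lies in a space $U$ with $\nu=4K$ and $|z_j|=e^{-\gamma_j}$, where $\gamma'\le\gamma_j\le\gamma$. We first derive two bounds by a Bernstein--Walsh argument~\cite{Walsh}. For $g\in U$ define
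\begin{equation}
F(\zeta)=\sum_{t\ge0}g_t\zeta^t=\frac{P(\zeta)}{\prod_j(1-z_j\zeta)},\qquad
B(\zeta)=\prod_j\frac{\zeta-\bar z_j}{1-z_j\zeta},
\end{equation}
where $\deg P<\nu$. The ratio $F/B$ is analytic for $|\zeta|\ge1$ and vanishes at infinity. Its mean square on a circle therefore decreases with the radius. Also $|B|=1$ on the unit circle. For $c>0$ different from all $\gamma_j$, it follows that
\begin{equation}
\int_0^{2\pi}|F(e^{c+i\theta})|^2\frac{d\theta}{2\pi}\le\prod_j\beta_j^2\sum_{t\ge0}g_t^2,\qquad
\beta_j=\frac{\sinh[(c+\gamma_j)/2]}{\sinh(|c-\gamma_j|/2)} .
\label{eq:BW}
\end{equation}
Here $\beta_j$ is the largest modulus of the $j$th factor of $B$ on $|\zeta|=e^c$. This is seen from $|\zeta-\bar z|^2-|1-z\zeta|^2=(|\zeta|^2-1)(1-|z|^2)$. Note that $\ln\beta_j$ is the integral of $\coth y$ from $|c-\gamma_j|/2$ to $(c+\gamma_j)/2$.

First take $c=\gamma'/2$. The left side of Eq.~\eqref{eq:BW} is $\sum_{t\ge0}e^{\gamma't}g_t^2$. Since $\coth$ decreases, $\beta_j\le1+2\cosh(\gamma'/2)<\sqrt{11}$. After a shift by $p$,
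\begin{equation}
\sum_{t\ge N}g_t^2\le11^{4K}e^{-\gamma'(N-p)}\sum_{t\ge p}g_t^2 .
\label{eq:tail}
\end{equation}

Next, for a single gap, take $c=\gamma+\nu/\me$. This circle encloses all poles of $F$, and on it $F=-\sum_{t<0}g_t\zeta^t$. The left side of Eq.~\eqref{eq:BW} is now $\sum_{t<0}e^{2ct}g_t^2$. From $\coth y\le1+1/y$ we get $\beta_j\le e^\gamma[1+x/(2K)]$. Since $e^{2c\me}=e^{2x+8K}$,
\begin{equation}
\sum_{t=-\me}^{-1}g_t^2\le(\Lambda_2-1)\sum_{t\ge0}g_t^2 .
\label{eq:back}
\end{equation}

Let $g$ now be the whitened version of $f$. In both cases $G_*(f)\ge G(f)/\Lambda_i$. For $i=1$ this follows from the proof of Lemma~\ref{lem:gap} and $D\ge e^{-8K\gamma}$. For $i=2$ we have $s=0$ and $E'$ is one block of length $\me$, so it follows from Eq.~\eqref{eq:back} shifted to the end of that block.

Condition~\eqref{eq:length} implies $N-p\ge\me\ge s$, so the initial run lies within the record. As $11^4<e^{10}$, it also makes the tail~\eqref{eq:tail} at most $G(f)/(2\Lambda_i)$. Therefore
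\begin{equation*}
\|f\|_O^2\ge G_*(f)-\sum_{t\ge N}g_t^2\ge\frac{G(f)}{2\Lambda_i}\ge\frac{\|f\|^2}{2\Lambda_i}.\qedhere
\end{equation*}
\end{proof}

For any other covariance, the white-noise penalty multiplied by the condition number of $C$ is a valid penalty.

\section{Results}
\label{sec:results}

In this section a \emph{method} is any rule, deterministic or random, that turns the data into a nonzero waveform.

\subsection{Mismatch}

\begin{theorem}\label{thm:main}
For every nonzero $h\in\HH$, statements (a) and (b) hold with probability at least $1-\delta$, simultaneously for all proposals $v$.

(a) Certification does not increase the mismatch: $\M(\hat h,h)\le\M(v,h)$.

(b) If $\rho\ge3r$, then
\begin{equation}
\M(\hat h,h)\le\frac{3r^2}{\rho^2}
=\frac{48\Lambda}{\rho^2}\left[2K\ln\frac{7N}K+\ln\frac1\delta\right].
\label{eq:main}
\end{equation}

(c) Let $h$ be drawn from a population $\pi$ on $\HH\setminus\{0\}$, and use the proposal $\mu$. Then for every method $w$,
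\begin{equation}
\EE\,\M(\hat h,h)\le\EE\,\M(w,h)-\EE\bigl[\|\mu\|\,\M(w,\mu)\bigr]+2\delta ,
\label{eq:dominate}
\end{equation}
where the bracket is read as zero when $\mu=0$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:fit}, Markov's inequality and Eq.~\eqref{eq:Lambda} give $\|\hf-h\|\le r$ with probability at least $1-\delta$. For (a) and (b) we work on this event.

(a) If $\|\hf\|<2r$ there is nothing to prove. Otherwise $h\in\mathcal C$, and $\mathcal C$ has half-angle at most $\pi/6$. Any two vectors in $\mathcal C$ thus have a nonnegative inner product. Let $v'$ be the projection of $v$ on $\mathcal C$. Projection on a convex cone containing $h$ gives $\langle v-v',h\rangle\le0$ and $\|v'\|\le\|v\|$. If $v'\ne0$,
\begin{equation}
\frac{\langle v',h\rangle}{\|v'\|}\ge\frac{\langle v',h\rangle}{\|v\|}\ge\frac{\langle v,h\rangle}{\|v\|}.
\end{equation}
If $v'=0$, then $\langle v,h\rangle\le0\le\langle\hf,h\rangle$.

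(b) Here $\|\hf\|\ge\rho-r\ge2r$, so $\hat h$ is a positive multiple of a vector within $2r$ of $h$. The angle $\theta$ between $\hat h$ and $h$ is acute, with $\sin\theta\le2r/\rho\le2/3$. Thus $\M=\sin^2\theta/(1+\cos\theta)\le3r^2/\rho^2$.

(c) Conditioning on the data gives
\begin{equation}
\EE[\M(w,h)\,|\,d,w]=1-\frac{\langle w,\mu\rangle}{\|w\|}=1-\|\mu\|+\|\mu\|\,\M(w,\mu).
\end{equation}
The proposal $\mu$ has conditional mean mismatch $1-\|\mu\|$. By (a), certification increases the mismatch with probability at most $\delta$, and then by at most $2$.
\end{proof}

Part (c) applies with $w$ equal to DGF or any other network, at every SNR. Unless that network already returns the direction of $\mu$ almost surely where $\mu\ne0$, CGF is strictly better for small enough $\delta$. The simulations of Ref.~\cite{DGF} keep the noise inside the gap. The theorem covers this input too, provided $\mu$ is conditioned on it.

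Part (b) does not involve the population. It holds for a non-Kerr signal in $\HH$ even if $\pi$ contains only Kerr signals. By (a) and (b), an existing network can also be given this guarantee without retraining.

The constants in (b) are conservative. Take white noise, $K=1$, $\Delta t=0.5$\,s, $400\,{\rm s}\le\tau\le700$\,s, $N=2\times10^4$ and $\delta=10^{-3}$. For any 100 missing samples, $\Lambda=2e$ is valid. Equation~\eqref{eq:main} then gives $\M\le8000/\rho^2$ for $\rho\ge155$.

\subsection{Longest Recoverable Gap}

\begin{theorem}\label{thm:limit}
Let the noise be white and let $\HH$ be the full class~\eqref{eq:signal}. Fix $K$, $\tau_\pm$, $\Delta t$ and $\epsilon\in(0,1)$. Let $\rho\to\infty$ with $N=\lceil\rho\rceil$ and $\delta=1/N$. Define
\begin{equation}
T_*=\begin{cases}\tau_-\ln\rho&\text{for a single gap},\\[2pt]
\dfrac{\tau_-}{4K}\ln\rho&\text{for arbitrary gap patterns}.\end{cases}
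\end{equation}

(a) If $T_{\rm gap}\le(1-\epsilon)T_*$, the mismatch of CGF tends to zero in probability. The convergence is uniform over gap positions and over signals of SNR $\rho$.

(b) If $T_{\rm gap}\ge(1+\epsilon)T_*$, there is a placement of the gaps that defeats every method. For some signal of SNR $\rho$, the method has $\M\ge1-1/\sqrt2$ with probability at least $1/2-o(1)$.
\end{theorem}

\begin{proof}
(a) For a single gap, $\Lambda_2=O[\rho^{2-2\epsilon}(\ln\rho)^{8K}]$. For arbitrary patterns, $\Lambda_1\le\rho^{2-2\epsilon}$. Condition~\eqref{eq:length} holds for large $\rho$, and $r^2=O(\Lambda\ln\rho)=o(\rho^2)$. Now apply Theorem~\ref{thm:main}(b).

(b) We use the two-point method~\cite{Tsybakov}. Suppose $\langle h,h'\rangle\le0$. No waveform makes an angle below $\pi/4$ with both. By the Neyman--Pearson lemma, any test between them errs, under one of the two, with probability at least $\Phi(-\|h-h'\|_O/2)$. Here $\Phi$ is the standard normal distribution function. For one of the two signals we therefore have
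\begin{equation}
\Pr\bigl[\M\ge1-1/\sqrt2\,\bigr]\ge\Phi(-\|h-h'\|_O/2).
\label{eq:two}
\end{equation}

\emph{Single gap.} Remove the first $m$ samples. Let $U$ be the two-dimensional space of one mode with damping time $\tau_-$ and any frequency $0<\omega\Delta t<\pi$. By stationarity $\|f\|_O\le\|S^mf\|$, and $\det S^m=e^{-2x}$. The smaller singular value of $S^m$ is thus at most $e^{-x}$. Some $h\in U$ of norm $\rho$ therefore has $\|h\|_O\le\rho e^{-x}$. With $h'=-h$, the right side of Eq.~\eqref{eq:two} is at least $\Phi(-\rho e^{-x})\ge\Phi(-\rho^{-\epsilon})$.

\emph{Arbitrary patterns.} Removing further samples only lowers $\|h-h'\|_O$, so we may assume $m=\lceil(1+\epsilon)T_*/\Delta t\rceil$. Remove the samples $t=0,4K,\dots,4K(m-1)$, which lie in the record for large $\rho$. Take
\begin{equation}
h_t=Ae^{-\gamma t}c_t,\qquad h'_t=-(-1)^th_t,\qquad
c_t=\sum_{j=0}^{K-1}\cos\frac{(2j+1)\pi t}{4K}=\frac{\sin(\pi t/2)}{2\sin[\pi t/(4K)]} .
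\end{equation}
Both are $K$-mode signals with the same norm, which we set to $\rho$. At multiples of $4K$ we have $|c_t|=K$, and $c_t$ vanishes at all other even $t$.

By orthogonality of the cosines, $c_t^2$ sums to $2K^2$ over each block $4Kk\le t<4K(k+1)$. The first sample of the block contributes $K^2$, and the odd samples contribute the rest. Damping and truncation favor the first sample, so
\begin{equation}
\sigma^2\langle h,h'\rangle=\sum_{t\ \rm odd}h_t^2-\sum_{t\ \rm even}h_t^2\le0 .
\end{equation}
The difference $h-h'$ is supported on multiples of $4K$. Its squared values form a geometric sequence of ratio $e^{-8K\gamma}$, whose first $m$ terms are missing. Thus
\begin{equation}
\|h-h'\|_O^2\le e^{-8Kx}\|h-h'\|^2\le4\rho^2e^{-8Kx}.
\label{eq:comb}
\end{equation}
The right side of Eq.~\eqref{eq:two} is at least $\Phi(-\rho e^{-4Kx})\ge\Phi(-\rho^{-\epsilon})$.
\end{proof}

Equation~\eqref{eq:comb} also shows that every penalty for this pattern is at least $\Lambda_1$. For arbitrary patterns in white noise, Proposition~\ref{prop:penalty} is therefore sharp to within a factor of two.

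The recoverable gap length is set by the damping time and the SNR. A fixed percentage of the segment is not a fundamental limit. For example, an onset gap of length $\frac12\tau_-\ln\rho$ leaves only a fraction of order $1/\rho$ of the squared SNR of a mode with $\tau=\tau_-$. CGF still recovers the whole waveform as $\rho\to\infty$.

\subsection{Parameter Estimation}

Lemma~\ref{lem:gap} also limits the effect of gaps on spectroscopy. Suppose that the $z_j$ are distinct, $0<\omega_j\Delta t<\pi$ and $A_j\ne0$. The derivatives of $h$ with respect to its $4K$ real parameters form a basis of the space $U$ with double roots $z_j$ and $\bar z_j$. In this basis $G$ and $G_E$ are the long-record Fisher matrices $\Gamma$ and $\Gamma_E$. The volume of the Fisher error ellipsoid therefore grows by the factor
\begin{equation}
\sqrt{\frac{\det\Gamma}{\det\Gamma_E}}\le\exp\Bigl(4\me\Delta t\sum_{j=1}^K\frac1{\tau_j}\Bigr).
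\label{eq:volume}
\end{equation}
If the first $m$ samples are missing, then $\Gamma_E=(S^m)^{\mathsf T}\Gamma S^m$. In white noise this gives equality in Eq.~\eqref{eq:volume}. Among all patterns of the same total duration, one gap at the onset thus maximizes the error volume, for every such signal.

The eigenvalues $\lambda_i$ of $\Gamma_E^{-1}\Gamma$ are at least one, so $\sum_i(\lambda_i-1)\le\prod_i\lambda_i-1$. Hence
\begin{equation}
\mathrm{tr}\,(\Gamma_E^{-1}\Gamma)\le4K-1+\exp\Bigl(8\me\Delta t\sum_j\frac1{\tau_j}\Bigr).
\end{equation}
In the linear-signal approximation, this trace is the mean squared waveform error of the maximum-likelihood fit.

\subsection{Phase Uncertainty and the Mismatch Floor}

Mismatch values obtained on different populations cannot be compared directly. The following bound, of van Trees type~\cite{Gill}, shows how much one unknown phase matters.

\begin{proposition}\label{prop:floor}
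Suppose that, given all other parameters and the gap pattern, $h=a\cos\phi+b\sin\phi$ with $\phi$ uniform on $[0,2\pi)$. Suppose also that $0<\rho_1\le\|h\|\le\rho_2$ for all $\phi$. Then every method that uses only the recorded samples has
\begin{equation}
\EE\,\M\ge\frac1{2(\rho_2^2+\rho_2/\rho_1)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix the other parameters. The signal traces an ellipse, so $u=h/\|h\|$ moves once around a great circle. Its angle $\psi(\phi)$ satisfies $0<\psi'\le\kappa\equiv\rho_2/\rho_1$, and $\psi'$ has mean one. The unit tangent $e=du/d\psi$ obeys $de/d\phi=-\psi'u$.

Let $w$ be the normalized output, and let $Z=\langle n,\partial_\phi h\rangle_O$ be the score. Since $\partial_\phi h$ is the signal at phase $\phi+\pi/2$, we have $\EE Z^2\le\rho_2^2$. The function $\EE[\langle w,e\rangle\,|\,\phi]$ is periodic, so its derivative averages to zero. Together with $\langle w,e\rangle^2\le1-\langle w,u\rangle^2\le2\M$, this gives
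\begin{equation}
1-\kappa\,\EE\M\le\EE[\psi'(1-\M)]=\EE[\langle w,e\rangle Z]\le\rho_2\sqrt{2\,\EE\M}.
\end{equation}
If the left side is negative, the claim is immediate. Otherwise squaring gives $1-2\kappa\,\EE\M\le2\rho_2^2\,\EE\M$.
\end{proof}

For $\rho_1=5$ and $\rho_2=10$, the floor is $1/204\approx0.0049$ in any Gaussian noise, even without gaps. This is twice the value reported for DGF in that range, so no method can reach that value on such a population. The bound need not conflict with Ref.~\cite{DGF}, which does not list phase among its training parameters, may normalize the SNR differently, and keeps the noise inside its gaps. For this reason Eq.~\eqref{eq:dominate} compares methods on the same population and the same data.

\section{Conclusion and Discussion}
\label{sec:discussion}

CGF attains the smallest possible mean mismatch on a specified population, up to $2\delta$, and satisfies the bound~\eqref{eq:main} for every source in the signal class. In white noise it reaches the optimal gap lengths $\tau_-\ln\rho$ and $(\tau_-/4K)\ln\rho$. The same analysis identifies the onset gap as the worst pattern for the Fisher error volume.

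\paragraph*{\textbf{Applicability and limitations.}}
We assume Gaussian noise of known covariance, known gap and onset times, and a signal of the form~\eqref{eq:signal}. The explicit penalties require the record length~\eqref{eq:length}, although parts (a) and (c) of Theorem~\ref{thm:main} do not. The bound~\eqref{eq:main} is informative only for loud events. The pair of signals that fixes the constant $1/(4K)$ has frequencies spread over the whole sampled band, so the Kerr family alone may tolerate more missing data. The fit is a global search over $2K$ nonlinear parameters, or two for a Kerr spectrum, and we claim no running time polynomial in $K$. We ran no simulations. The comparison with DGF is therefore an inequality, and we do not know the numerical size of the gain.

\paragraph*{\textbf{Comparison to Prior Work.}}
References~\cite{DGF,Xu,Mao,Hankel} assess reconstruction through simulations. Theorem~\ref{thm:main} proves the $\rho^{-2}$ scaling at finite SNR, with gaps and colored noise. Equation~\eqref{eq:volume} is a rigorous counterpart, for all gap patterns, of the single-gap SNR study in Ref.~\cite{Shi}. Lemma~\ref{lem:gap} is related to Remez-type inequalities for exponential sums~\cite{Nazarov} and to observability under data loss~\cite{Jungers}. We do not know of an earlier statement of it.

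Proposition~\ref{prop:fit} also improves the theory for complete data. Consider complex sequences obeying an unknown recurrence of order $K$, observed in unit white noise. Ostrovskii~\cite{Ostrovskii} bounded the minimax squared error at confidence $1-\delta$ by a constant times
\begin{equation}
[K\ln(eN)+\ln(1/\delta)]\,\ln^2(eK)\,\ln(eN/K).
\end{equation}
The lower bound quoted there, from sparse estimation, has order $K\ln(eN/K)+\ln(1/\delta)$. Applying Proposition~\ref{prop:fit} to the real and imaginary parts attains this lower bound for $N\ge2K$. This determines, up to a constant, the statistical complexity asked about by Nemirovski~\cite{Ostrovskii}. The estimator of Ref.~\cite{Ostrovskii} keeps the advantage of being computable by convex programming.

\paragraph*{\textbf{Future Work.}}
A numerical study would measure how far current networks are from the optimum in Eq.~\eqref{eq:dominate}. Computing the smallest $\Lambda$ for the Kerr family with the LISA response could shrink the certified radius considerably. Extensions to uncertain noise spectra and to waveform errors near the merger remain open.

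\end{document}
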